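\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title[Gaussian averages and fibrations]{Gaussian Averages, the Albanese Map, and Fibrations over Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Huang, Huang, Wang and Zhu: if a closed $n$-manifold $M$ has
\[
\diam(M)^2\sec_M\ge-\kappa \quad\text{and}\quad \diam(M)^2\Ric_M\ge-\delta(n,\kappa),
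\]
then it is a smooth fiber bundle over $T^{b_1(M)}$ with connected fibers. We average the lifted Albanese map against a Gaussian of the distance. The derivative of the average is a covariance, and Toponogov's theorem shows that this covariance is close to a positive variance. The proof uses no Gromov--Hausdorff limits, splitting theorems or transformation theorems, and it gives $\delta(n,\kappa)=c(n)\max\{1,\kappa\}^{-n/2}$.

\vspace*{10pt}
\noindent{\it 2020 Mathematics Subject Classification}: 53C20, 53C21.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed Riemannian $n$-manifold $M$, \emph{almost nonnegative Ricci curvature} refers to the scale-invariant condition
\begin{equation}\label{ric}
\diam(M)^2\,\Ric_M\ge-\delta
\end{equation}
with $\delta>0$ small. Once $\delta\le\delta(n)$, Bochner's inequality $b_1(M)\le n$ persists, by work of Gromov \cite{Gr81} and Gallot \cite{Ga83}. In the case of equality $M$ is a torus, by Colding \cite{Col97} and Cheeger--Colding \cite{CC97}.

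For smaller values of $b_1(M)$, one hopes for a fibration over a torus. Yamaguchi found one in two situations.

\begin{theorem}[\cite{Y88,Y91}]\label{thm-Y}
Let $M$ be a closed Riemannian $n$-manifold.
\begin{enumerate}
\item[(a)] If $\diam(M)^2\sec_M\le\kappa$ and \eqref{ric} holds with $\delta$ small in terms of $n$ and $\kappa$, then $M$ fibers over $T^{b_1(M)}$.
\item[(b)] If $\diam(M)^2\sec_M\ge-\delta$ with $\delta$ small in terms of $n$, then some finite cover of $M$ fibers over $T^{b_1(M)}$.
\end{enumerate}
\end{theorem}

Examples of Anderson \cite{An92} show that \eqref{ric} alone does not produce a fibration. Recently H.~Huang, X.-T.~Huang, J.~Wang and X.~Zhu \cite{HHWZ} proved that it is enough to add an arbitrary lower bound on sectional curvature, which covers both parts of Theorem \ref{thm-Y}. Our purpose is to give a simpler proof of their theorem. The statement below is theirs, except for the formula for $\delta$.

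\begin{mainthm}\label{main}
For every $n\in\Z^+$ there is $c(n)>0$ with the following property. Let $\kappa>0$, and let $M$ be a closed Riemannian $n$-manifold with
\begin{equation}\label{sec}
\diam(M)^2\,\sec_M\ge-\kappa
\end{equation}
which satisfies \eqref{ric} for $\delta=c(n)\max\{1,\kappa\}^{-n/2}$. Then there is a smooth fiber bundle $M\to T^{b_1(M)}$ whose fibers are connected.
\end{mainthm}

The proof in \cite{HHWZ} argues by contradiction. It takes an equivariant Gromov--Hausdorff limit of Abelian covers, splits the limit by Cheeger--Colding theory, and builds finite covers out of local group actions. It then glues almost splitting maps and makes the result equivariant, by two center of mass constructions. Finally it applies the non-degeneracy theorem of \cite{HH24}, which rests on a transformation theorem. Wang \cite{W26} has since combined this approach with the theory of approximate groups to fiber a finite cover of $M$ over a nilmanifold. We use none of these tools.

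\begin{rem}
The paper \cite{HHWZ} also treats the fibers of a collapsing fibration, Reifenberg-type conditions, $\mathrm{RCD}$ spaces, and the rank of limit groups. Those results are not considered here.
\end{rem}

The technical result behind our proof is a criterion for a smoothed function to be regular at a point. Let $N$ be a complete Riemannian $n$-manifold with $\Ric_N\ge-(n-1)$, and let $r>0$. The \emph{Gaussian average} of a Lipschitz function $u\colon N\to\R$ is
\begin{equation}\label{def-S}
S_ru(x)=\frac{\int_N u(y)\,e^{-d(x,y)^2/(2r^2)}\,dy}{\int_N e^{-d(x,y)^2/(2r^2)}\,dy}.
\end{equation}
The integrals converge because volume grows at most exponentially. The operator $S_r$ is linear, fixes constants, and commutes with isometries. We call $u$ \emph{$r$-almost linear at $x$} if there is a unit vector $v\in T_xN$ such that
\begin{equation}\label{almost-linear}
\bigl|u(\exp_xw)-u(x)-\langle v,w\rangle\bigr|\le 6\,(|w|^2+r^2)\qquad\text{for all }w\in T_xN.
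\end{equation}
This condition allows $du_x=0$, since it gives no information at scales below $r^2$.

\begin{theorem}\label{thm-gauss}
For every $n$ there is $r=r(n)\in(0,1]$ with the following property. Let $N$ be a complete Riemannian $n$-manifold with $\Ric_N\ge-(n-1)$, and let $u\colon N\to\R$ be $1$-Lipschitz. Then $S_ru$ is $C^1$, and $d(S_ru)_x\ne0$ at every point $x$ where $u$ is $r$-almost linear.
\end{theorem}

Theorem \ref{main} is deduced as follows. Let $\omega$ be a harmonic one-form on $M$ with $\max|\omega|=1$, and let $u$ be a primitive of $\omega$ on the universal cover. By \eqref{ric}, the length $|\omega|$ is close to $1$ on average. The flow of $\nabla u$ preserves volume, so near every point there is a flow line along which $u$ grows at almost unit speed. Toponogov's theorem then makes $u$ almost linear everywhere, and so $S_ru$ has no critical point. Since $S_r$ is linear and commutes with deck transformations, it turns the Albanese map into a submersion.

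Several ingredients come from earlier work. The Albanese map was used for this problem in \cite{Y88}, and for the case $b_1=n$ in \cite{CMT}. The estimate for $|\omega|$ in Lemma \ref{lem-length} is of a known type that goes back to \cite{Ga83}; see \cite[Section 4.2]{CMT} for a version proved with the heat kernel. Volume-preserving gradient flows of harmonic functions appear in Kapovitch--Wilking \cite{KW}. Applying Toponogov's theorem to two almost opposite points is the strainer argument of \cite{BGP,Y91}, and \cite{Y91} also gains $C^1$ regularity by averaging distance functions. The formula expressing the derivative of a Gibbs average as a covariance is standard in probability. What appears to be new is Theorem \ref{thm-gauss}, together with its application to primitives of harmonic forms.

The paper is arranged as follows. Section \ref{sec-prelim} states the classical results that we use. In Section \ref{sec-forms} we show that primitives of harmonic one-forms are almost linear. Section \ref{sec-main} derives Theorem \ref{main} from Theorem \ref{thm-gauss}, which is proved in Section \ref{sec-gauss}.

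\section{Preliminaries}\label{sec-prelim}

Manifolds are connected and need not be orientable. We write $B_s(x)$ for a closed ball and $\fint$ for an average with respect to Riemannian volume. The letters $C$ and $c$ denote positive constants which depend only on $n$ and may differ at each occurrence. Numbered constants also depend only on $n$, but stay fixed.

\subsection{Comparison theorems}
Let $N$ be a complete Riemannian $n$-manifold. If $\Ric_N\ge-(n-1)\lambda^2$ with $\lambda>0$, then the Bishop--Gromov inequality and the bounds $\tau\le\sinh\tau\le\tau e^{\tau}$ give
\begin{equation}\label{BG}
\vol B_t(x)\le (t/s)^n\,e^{(n-1)\lambda t}\,\vol B_s(x),\qquad 0<s\le t.
\end{equation}

We use Toponogov's theorem in the following form.

\begin{lem}\label{lem-hinge}
Suppose $\sec_N\ge-1$ and $d(x,p)\ge1$. Let $v\in T_xN$ be the unit initial vector of a minimizing geodesic from $x$ to $p$. Then
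\[
d(p,\exp_xw)\le d(p,x)-\langle v,w\rangle+2|w|^2\qquad\text{for all }w\in T_xN.
\]
\end{lem}

\begin{proof}
Put $a=d(p,x)$, $s=|w|$ and $m=d(p,\exp_xw)$. For $s=0$ and for $s\ge1$, the claim follows from $m\le a+s$. Let $0<s<1$, and let $\theta$ be the angle between $v$ and $w$. The hinge version of Toponogov's theorem \cite[Theorem 2.2]{CE}, in which only one side has to be minimizing, states that
\[
\cosh m\le\cosh a\cosh s-\sinh a\sinh s\cos\theta.
\]
By convexity, $\cosh m\ge\cosh a+(m-a)\sinh a$. Since $\coth a\le2$, we obtain
\begin{align*}
m-a&\le2(\cosh s-1)-\sinh s\cos\theta\\
&\le-s\cos\theta+2(e^s-1-s)\le-s\cos\theta+2s^2.\qedhere
\end{align*}
\end{proof}

\subsection{Hodge theory and the heat flow}
Let $M$ be a closed Riemannian $n$-manifold. By the de Rham and Hodge theorems, every homomorphism $\pi_1(M)\to\R$ is given by the periods of a harmonic one-form $\omega$. Such a form is closed, its dual vector field $\omega^\sharp$ is divergence free, and it satisfies Bochner's formula
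\begin{equation}\label{bochner}
\tfrac12\Delta|\omega|^2=|\nabla\omega|^2+\Ric(\omega^\sharp,\omega^\sharp).
\end{equation}

The heat semigroup $P_t=e^{t\Delta}$ preserves order, constants and integrals. If $\Ric_M\ge-\Lambda$ with $\Lambda\ge0$, and $f\ge0$ is continuous, then the Li--Yau Harnack inequality (\cite[\S2]{LY}; see also \cite[\S5.3]{Da}) says that
\begin{equation}\label{LY}
P_sf(x)\le P_tf(z)\,\Bigl(\frac ts\Bigr)^{n}\exp\Bigl(\frac{d(x,z)^2}{2(t-s)}+C\Lambda(t-s)\Bigr)
\end{equation}
for all $x,z\in M$ and $0<s<t$.

\section{Harmonic one-forms}\label{sec-forms}

Throughout this section, $M$ is a closed manifold of dimension $n\ge2$ with
\begin{equation}\label{normal}
\diam(M)=D\ge1,\qquad \sec_M\ge-1,\qquad \Ric_M\ge-\delta D^{-2},
\end{equation}
where $0<\delta\le1$. Let $\pi\colon\tilde M\to M$ be the Riemannian universal cover. We fix a harmonic one-form $\omega$ with $\max_M|\omega|=1$ and a function $u\colon\tilde M\to\R$ with $du=\pi^*\omega$. Then $u$ is $1$-Lipschitz, and $h:=1-|\omega|^2$ is nonnegative.

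\begin{lem}\label{lem-length}
We have $\fint_Mh\le C\delta$.
\end{lem}

\begin{proof}
By \eqref{bochner}, $\Delta h\le2\delta D^{-2}$. Choose $z\in M$ with $h(z)=0$. Then
\[
P_{2D^2}h(z)=\int_0^{2D^2}P_t(\Delta h)(z)\,dt\le4\delta.
\]
Now \eqref{LY}, with $s=D^2$, $t=2D^2$ and $\Lambda=D^{-2}$, gives $P_{D^2}h\le C\delta$ on all of $M$. Hence $\fint_Mh=\fint_MP_{D^2}h\le C\delta$.
\end{proof}

\begin{lem}\label{lem-flow}
There is $c_0\in(0,1]$ such that the following is true. If $r\in(0,1]$ and
\begin{equation}\label{delta}
\delta\le c_0\,r^{2n+2}D^{-n},
\end{equation}
then for every $x\in\tilde M$ there is $p\in\tilde M$ with
\[
d(x,p)\ge1\qquad\text{and}\qquad u(p)-u(x)\ge d(x,p)-r^2.
\]
\end{lem}

\begin{proof}
Let $\Phi_t$ be the flow of $\omega^\sharp$ on $M$, and put $G=\int_0^2h\circ\Phi_t\,dt\ge0$. The flow preserves volume, so $\fint_MG=2\fint_Mh\le C\delta$. Let $\rho=r^2/3$, and let $\bar y$ minimize $G$ on $B_\rho(\pi(x))$. By \eqref{BG} with $\lambda=1/D$ and $t=D$,
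\[
G(\bar y)\le\frac{\vol M}{\vol B_\rho(\pi(x))}\fint_MG\le C\Bigl(\frac D\rho\Bigr)^n\delta\le\rho,
\]
where the last inequality follows from \eqref{delta} if $c_0$ is small.

Lift $\bar y$ to a point $y\in B_\rho(x)$. Follow the flow of $\nabla u$ from $y$ for time $2$, and call the endpoint $p$. Then $d(y,p)\le2$, and
\[
u(p)-u(y)=\int_0^2|\omega|^2(\Phi_t\bar y)\,dt=2-G(\bar y)\ge2-\rho.
\]
Since $u$ is $1$-Lipschitz,
\[
2-2\rho\le u(p)-u(x)\le d(x,p)\le2+\rho.
\]
As $3\rho=r^2\le1$, both claims follow.
\end{proof}

The next step is the one that needs sectional rather than Ricci curvature.

\begin{prop}\label{prop-linear}
If $r\in(0,1]$ and \eqref{delta} holds, then $u$ is $r$-almost linear at every point of $\tilde M$.
\end{prop}

\begin{proof}
Fix $x\in\tilde M$, and write $E(w)=2|w|^2+r^2$ for $w\in T_x\tilde M$. Take $p$ from Lemma \ref{lem-flow} and then $v$ from Lemma \ref{lem-hinge}. For every $w$,
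\[
u(\exp_xw)\ge u(p)-d(p,\exp_xw)\ge u(x)+\langle v,w\rangle-E(w).
\]
The same argument for $-\omega$ and $-u$ gives a second unit vector $v'$. Together,
\begin{equation}\label{sandwich}
\langle v,w\rangle-E(w)\le u(\exp_xw)-u(x)\le-\langle v',w\rangle+E(w).
\end{equation}
Comparing the two outer terms at $-w$ gives $-\langle v',w\rangle\le\langle v,w\rangle+2E(w)$. We insert this in the right side of \eqref{sandwich} and obtain
\[
\bigl|u(\exp_xw)-u(x)-\langle v,w\rangle\bigr|\le3E(w)\le6(|w|^2+r^2).\qedhere
\]
\end{proof}

\section{Proof of the pinching Theorem \ref{main}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b=b_1(M)$. The cases $b=0$ and $n=1$ are trivial, so assume $b\ge1$ and $n\ge2$. Take $r=r(n)$ from Theorem \ref{thm-gauss}, and set $c(n)=c_0r^{2n+2}$. Rescale $M$ to have diameter $D=\max\{1,\kappa\}^{1/2}$. Then \eqref{normal} and \eqref{delta} hold.

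Let $\Gamma=\pi_1(M)$ act on $\tilde M$ by deck transformations, and choose a surjective homomorphism $\chi\colon\Gamma\to\Z^b$. Let $\omega_1,\dots,\omega_b$ be the harmonic one-forms whose periods are the components of $\chi$. They are linearly independent because $\chi$ is onto. Their primitives form the lifted Albanese map $U\colon\tilde M\to\R^b$, which is smooth and Lipschitz and satisfies
\begin{equation}\label{equiv}
U\circ\gamma=U+\chi(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Apply $S_r$ to each component. The map $S_rU$ is $C^1$ by Theorem \ref{thm-gauss}. It also satisfies \eqref{equiv}, because $S_r$ is linear, fixes constants, and commutes with isometries.

We claim that $S_rU$ is a submersion. Otherwise some nonzero $\xi\in\R^b$ is orthogonal to the image of $d(S_rU)_x$ at some point $x$. Scale $\xi$ so that $\omega=\sum_i\xi_i\omega_i$ has $\max|\omega|=1$. Then $u=\langle\xi,U\rangle$ is a primitive of $\pi^*\omega$, so it is $1$-Lipschitz, and it is $r$-almost linear at $x$ by Proposition \ref{prop-linear}. By Theorem \ref{thm-gauss}, the function $S_ru=\langle\xi,S_rU\rangle$ has nonzero differential at $x$. This contradicts the choice of $\xi$.

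The difference $S_rU-U$ is $\Gamma$-invariant, so it descends to a $C^1$ map $M\to\R^b$. Approximate this map in the $C^1$ norm by a smooth map $\psi$. Since $M$ is compact, $U+\psi\circ\pi$ is still a submersion if the approximation is close enough. It satisfies \eqref{equiv}, and therefore descends to a smooth submersion
\[
f\colon M\to\R^b/\Z^b=T^b
\]
which induces $\chi$ on fundamental groups. The image of $f$ is open and closed, so $f$ is onto. By Ehresmann's theorem, a proper surjective submersion is a smooth fiber bundle. If $F$ is the fiber of $f$, then the sequence
\[
\pi_1(M)\xrightarrow{\ \chi\ }\pi_1(T^b)\longrightarrow\pi_0(F)\longrightarrow\pi_0(M)
\]
is exact. Since $\chi$ is onto and $M$ is connected, $F$ is connected.
\end{proof}

\section{Regular functions via Gaussian averages}\label{sec-gauss}

It remains to prove Theorem \ref{thm-gauss}. Let $N$ be a complete Riemannian $n$-manifold with $\Ric_N\ge-(n-1)$, and let $r\in(0,1]$. The constants $C$ and $c$ below do not depend on $r$. Put
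\[
K(x,y)=e^{-d(x,y)^2/(2r^2)},\quad Z(x)=\int_NK(x,y)\,dy,\quad d\mu_x(y)=\frac{K(x,y)}{Z(x)}\,dy.
\]
Thus $\mu_x$ is a probability measure and $S_ru(x)=\int u\,d\mu_x$. For $y$ outside the cut locus of $x$, which is a null set, let $\log_xy$ be the unique shortest vector $w\in T_xN$ with $\exp_xw=y$.

\begin{lem}\label{lem-measure}
For all $x\in N$ and $z\in B_{3r}(x)$,
\[
\int d(x,y)^4\,d\mu_x(y)\le Cr^4\qquad\text{and}\qquad\mu_x(B_r(z))\ge c.
\]
\end{lem}

\begin{proof}
Let $V=\vol B_r(x)$. Divide $N$ into the annuli $(k-1)r\le d(x,\cdot)<kr$, and apply \eqref{BG} with $\lambda=1$. This gives
\[
\int_N\Bigl(1+\frac{d(x,y)^4}{r^4}\Bigr)K(x,y)\,dy\le V\sum_{k\ge1}(1+k^4)\,e^{-(k-1)^2/2}\,k^ne^{(n-1)k}=CV.
\]
Since $Z(x)\ge e^{-1/2}V$, the first claim follows. The same estimate shows that $Z(x)\le CV$. On $B_r(z)\subset B_{4r}(x)$ we have $K(x,\cdot)\ge e^{-8}$. Also $V\le\vol B_{4r}(z)\le C\vol B_r(z)$ by \eqref{BG}. These three facts give the second claim.
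\end{proof}

\begin{lem}\label{lem-derivative}
If $u$ is Lipschitz, then $S_ru$ is $C^1$, and for $v\in T_xN$,
\begin{equation}\label{cov}
r^2\,d(S_ru)_x(v)=\int\langle v,\log_xy\rangle\,\bigl(u(y)-S_ru(x)\bigr)\,d\mu_x(y).
\end{equation}
\end{lem}

\begin{proof}
Let $I(x)=\int_NK(x,y)u(y)\,dy$, and fix $x$. If $y$ is outside the cut locus of $x$, then $K(\cdot,y)$ is smooth near $x$, and its gradient at $x$ is $r^{-2}K(x,y)\log_xy$. For every $y$, the Lipschitz constant of $K(\cdot,y)$ on $B_1(x)$ is at most
\[
r^{-2}(s+1)\,e^{-\max\{s-1,0\}^2/(2r^2)},\qquad\text{where } s=d(x,y).
\]
The product of this bound with $|u(y)|$ is integrable in $y$, because $u$ grows at most linearly and volume at most exponentially. By dominated convergence, $I$ is therefore differentiable at $x$, with
\[
dI_x(v)=r^{-2}\int_N\langle v,\log_xy\rangle\,K(x,y)\,u(y)\,dy.
\]
If $x_j\to x$, then the gradients of $K(\cdot,y)$ at $x_j$ converge to the gradient at $x$ for almost every $y$. The same domination gives $dI_{x_j}\to dI_x$, so $I$ is $C^1$. The case $u=1$ gives the corresponding statements for $Z>0$. Now \eqref{cov} is the quotient rule for $S_ru=I/Z$.
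\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gauss}]
By Lemma \ref{lem-derivative}, $S_ru$ is $C^1$. Let $r\le1/60$, and suppose that \eqref{almost-linear} holds at $x$ with the unit vector $v$. Let
\[
\sigma=\|u-S_ru(x)\|_{L^2(\mu_x)}
\]
be the standard deviation of $u$ with respect to $\mu_x$.

We first show that $\sigma$ is at least of order $r$. Put $z_\pm=\exp_x(\pm3rv)$. By \eqref{almost-linear},
\[
\pm\bigl(u(z_\pm)-u(x)\bigr)\ge3r-60r^2\ge2r.
\]
Since $u$ is $1$-Lipschitz, $u\ge u(x)+r$ on $B_r(z_+)$ and $u\le u(x)-r$ on $B_r(z_-)$. Whatever the value of $S_ru(x)$, we thus have $|u-S_ru(x)|\ge r$ on one of these two balls. Lemma \ref{lem-measure} gives
\begin{equation}\label{sigma}
\sigma\ge c_1r.
\end{equation}

Next, define the error $\eta$ almost everywhere by
\[
\langle v,\log_xy\rangle=u(y)-u(x)+\eta(y).
\]
By \eqref{almost-linear}, $|\eta(y)|\le6(d(x,y)^2+r^2)$. So Lemma \ref{lem-measure} gives
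\begin{equation}\label{eta}
\|\eta\|_{L^2(\mu_x)}\le C_1r^2.
\end{equation}

Finally, substitute the definition of $\eta$ in \eqref{cov}. Because $u-S_ru(x)$ has $\mu_x$-mean zero, the term $u(y)-u(x)$ contributes exactly $\sigma^2$. By the Cauchy--Schwarz inequality, \eqref{sigma} and \eqref{eta},
\[
r^2\,d(S_ru)_x(v)=\sigma^2+\int\eta\,\bigl(u-S_ru(x)\bigr)\,d\mu_x\ge\sigma\,(c_1r-C_1r^2).
\]
The right side is positive for $r=r(n):=\min\{1/60,\ c_1/(2C_1)\}$. This proves Theorem \ref{thm-gauss}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{HHWZ26}

\bibitem[An92]{An92} M.~T. Anderson, \emph{Hausdorff perturbations of Ricci-flat manifolds and the splitting theorem}, Duke Math. J. \textbf{68} (1992), 67--82.

\bibitem[BGP92]{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

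\bibitem[CMT22]{CMT} G.~Carron, I.~Mondello and D.~Tewodrose, \emph{Torus stability under Kato bounds on the Ricci curvature}, arXiv:2207.05419.

\bibitem[CC97]{CC97} J.~Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem[CE75]{CE} J.~Cheeger and D.~G. Ebin, \emph{Comparison theorems in Riemannian geometry}, North-Holland, Amsterdam, 1975.

\bibitem[Col97]{Col97} T.~H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. (2) \textbf{145} (1997), 477--501.

\bibitem[Da89]{Da} E.~B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, Cambridge, 1989.

\bibitem[Ga83]{Ga83} S.~Gallot, \emph{A Sobolev inequality and some geometric applications}, Spectra of Riemannian manifolds, Kaigai, Tokyo, 1983, 45--55.

\bibitem[Gr81]{Gr81} M.~Gromov, \emph{Structures m\'etriques pour les vari\'et\'es riemanniennes}, edited by J.~Lafontaine and P.~Pansu, CEDIC, Paris, 1981.

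\bibitem[HH24]{HH24} H.~Huang and X.-T. Huang, \emph{Almost splitting maps, transformation theorems and smooth fibration theorems}, Adv. Math. \textbf{457} (2024).

\bibitem[HHWZ26]{HHWZ} H.~Huang, X.-T. Huang, J.~Wang and X.~Zhu, \emph{Fibrations, the first Betti number, and almost nonnegative Ricci curvature}, arXiv:2605.24380.

\bibitem[KW11]{KW} V.~Kapovitch and B.~Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem[LY86]{LY} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[W26]{W26} J.~Wang, \emph{Fibrations and nilpotent collapsing structure}, arXiv:2611.23726.

\bibitem[Y88]{Y88} T.~Yamaguchi, \emph{Manifolds of almost nonnegative Ricci curvature}, J. Differential Geom. \textbf{28} (1988), 157--167.

\bibitem[Y91]{Y91} T.~Yamaguchi, \emph{Collapsing and pinching under a lower curvature bound}, Ann. of Math. (2) \textbf{133} (1991), 317--357.

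\end{thebibliography}

\end{document}
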